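\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,nicefrac}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HK}{\mathcal{H_K}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Greedy $\nicefrac{1}{2}$-Approximation Algorithm for Max-Morse Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rathod, Bin Masood and Natarajan that Max-Morse Matching on $D$-dimensional simplicial complexes can be approximated within a factor of $\nicefrac{(D+1)}{(D^2+D+1)}$. The proof yields the factor $\nicefrac{1}{2}$ in every dimension, which answers their question about dimension independent bounds. It rests on one observation: a standard construction of topological combinatorics, the sequence of element matchings, produces a matching of the Hasse graph that is both acyclic and maximal. For manifolds without boundary of dimension $D\geq3$, the same algorithm with a suitable vertex order matches at least a fraction $\nicefrac{7}{(2D+4)}>\nicefrac{2}{D}$ of all simplices.
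\end{abstract}

\section{Introduction}

Forman's discrete Morse theory~\cite{Fo98} replaces a simplicial complex by a smaller cell complex of the same homotopy type. The reduction is described by a pairing of incident simplices, and only the unpaired simplices survive as cells. A large pairing therefore shrinks the input to a subsequent homology computation. Since a largest pairing is NP-hard to find, one asks how close an efficient algorithm can come. We show that a single greedy pass always finds at least half of the optimal number of pairs.

\subsection{Max Morse Matching Problem}

A Morse matching on a simplicial complex is a set of disjoint pairs, each made of a simplex and one of its facets, that satisfies an acyclicity condition recalled in Section~\ref{sec:background}. The Max Morse Matching Problem asks for a Morse matching with the largest possible number of pairs, which we denote by $\OPT$. An $\alpha$-factor approximation algorithm runs in polynomial time and always returns a Morse matching with at least $\alpha\cdot\OPT$ pairs.

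\subsection{Prior work}

Joswig and Pfetsch~\cite{JP06} proved that the problem is NP-hard and asked about its approximability. Rathod, Bin Masood and Natarajan~\cite{RMN16,RMN17} obtained the factor $\nicefrac{(D+1)}{(D^2+D+1)}$ for $D$-dimensional complexes, and $\nicefrac{5}{11}$ for $D=2$. They compute a maximum matching, destroy its cycles during a breadth-first search, and bound the loss by an induction over the search frontier. For manifolds they give a second algorithm. The preprint~\cite{RMN16} states its factor as $\nicefrac{2}{D}$ for $D\geq3$. The journal version~\cite{RMN17} states $\nicefrac{2}{D}$ for $D\geq5$, with $\nicefrac{1}{2}$ for $D=3$ and $\nicefrac{4}{9}$ for $D=4$. A factor independent of $D$ is left as an open problem in~\cite{RMN16}. Bauer and Rathod~\cite{BR19} later showed that factors sufficiently close to $1$ are NP-hard to achieve.

The matching that we use is known. It is a \emph{sequence of element matchings}, whose acyclicity follows from Jonsson~\cite[Lemma~4.1]{Jo08} and is stated in~\cite[Proposition~3.1]{GSS19}; see also~\cite{DS20}. Harker, Mischaikow and Spendlove~\cite{HMS21} use matchings of this kind to compute homology. Gonz\'alez and Gonz\'alez~\cite{GG22} build a gradient field from a vertex order and show that it is maximal, and other greedy constructions are studied in~\cite{PLLN18}. The fact that a maximal matching has at least half the size of a maximum one is classical~\cite{KH78}. Our contribution is to combine these facts into an approximation guarantee, which to our knowledge has not been stated before. We prove both facts below.

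\subsection{Summary of results}

Section~\ref{sec:main} gives a $\nicefrac{1}{2}$-factor approximation algorithm for all simplicial complexes. It computes no maximum matching and never tests for a cycle, and its analysis consists of two short lemmas. The main theorem of~\cite{RMN16} follows as Theorem~\ref{thm:rmn}.

For $D\geq2$, the only factor in~\cite{RMN16} that exceeds $\nicefrac{1}{2}$ is the factor $\nicefrac{2}{3}$ for $3$-manifolds. Section~\ref{sec:manifolds}, which is not needed for the main theorem, covers this case too. It gives $\nicefrac{7}{10}$ for $3$-manifolds and $\nicefrac{7}{12}$ for $4$-manifolds. As in~\cite{RMN16}, the manifold bound holds relative to the total number of simplices.

\section{Background}\label{sec:background}

\subsection{The Hasse graph of a simplicial complex}

Throughout, $\K$ is a simplicial complex of dimension $D$ with vertices $1,\dots,n$, given by the list of its $N$ simplices. Simplices are nonempty sets of vertices. The \emph{Hasse graph} $\HK$ has the simplices as its nodes. It has an edge $\langle\sigma,\tau\rangle$ whenever $\tau=\sigma\cup\{v\}$ for a vertex $v\notin\sigma$. In this case $\sigma$ is a \emph{facet} of $\tau$.

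\begin{defn}[Label]
The \emph{label} of the edge $\langle\sigma,\sigma\cup\{v\}\rangle$ is the vertex $v$.
\end{defn}

One end of an edge and its label determine the other end. Hence distinct edges with a common end have distinct labels.

\subsection{Discrete Morse theory}

We need only the description of discrete gradient vector fields as matchings, which is due to Chari~\cite{Ch00}.

\begin{defn}[Up-edges, Down-edges, Morse Matching]
Let $\M$ be a matching of $\HK$. Direct each edge of $\M$ towards its larger simplex and call it an \emph{up-edge}. Direct every other edge towards its smaller simplex and call it a \emph{down-edge}. We say that $\M$ is a \emph{Morse matching} if this orientation has no directed cycle.
\end{defn}

Thus a step along an up-edge adds its label to the current simplex, and a step along a down-edge removes its label.

\section{A $\nicefrac{1}{2}$-factor approximation algorithm for simplicial complexes}\label{sec:main}

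Algorithm~\ref{alg:greedy} is the usual greedy matching algorithm, with the edges taken in order of their labels. The numbering of the vertices is arbitrary.

\begin{algorithm}[h]
\caption{The Element Matching Algorithm}\label{alg:greedy}
\begin{algorithmic}[1]
\Require A simplicial complex $\K$ with vertices $1,\dots,n$
\Ensure A Morse matching $\M$ on $\K$
\State $\M\gets\emptyset$
\For{each edge $e$ of $\HK$, in nondecreasing order of label}
  \State add $e$ to $\M$ if both ends of $e$ are unmatched
\EndFor
\end{algorithmic}
\end{algorithm}

The output $\M$ is a matching. An edge is rejected only if it shares an end with an edge chosen earlier, and these two edges have distinct labels. Therefore
\begin{equation}\label{eq:blocked}
\text{every edge outside $\M$ shares an end with an edge of $\M$ of strictly smaller label.}\tag{$*$}
\end{equation}
This is the only property of $\M$ that we use.

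\begin{lem}\label{lem:acyclic}
The output $\M$ is a Morse matching.
\end{lem}
\begin{proof}
Suppose that $C$ is a directed cycle. It has as many up-edges as down-edges, and no two up-edges are consecutive because $\M$ is a matching. So up-edges and down-edges alternate along $C$.

Let $v$ be the smallest label on $C$. Since $C$ returns to its starting simplex, it removes $v$ as often as it adds $v$. Hence some down-edge $e$ of $C$ has label $v$. The edges of $\M$ at the two ends of $e$ are its neighbors on $C$, so their labels are at least $v$. This contradicts~\eqref{eq:blocked}.
\end{proof}

\begin{lem}\label{lem:half}
Every matching $\M'$ of $\HK$ satisfies $|\M'|\leq2|\M|$.
\end{lem}
\begin{proof}
By~\eqref{eq:blocked}, every edge of $\HK$ has an end among the $2|\M|$ simplices matched by $\M$. Each of these simplices lies on at most one edge of $\M'$.
\end{proof}

Taking $\M'$ to be an optimal Morse matching, we obtain the following theorem.

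\begin{thm}\label{thm:half}
Algorithm~\ref{alg:greedy} is a $\nicefrac{1}{2}$-factor approximation algorithm for the Max Morse Matching Problem on simplicial complexes of any dimension.
\end{thm}

\subsection{The factor $\nicefrac{(D+1)}{(D^2+D+1)}$}\label{sub:rmn}

The factor of Rathod, Bin Masood and Natarajan is smaller than $\nicefrac{1}{2}$ except for graphs. There the problem has a well-known exact solution (see~\cite{JP06}), which we include in the proof.

\begin{thm}[\cite{RMN16}]\label{thm:rmn}
For every $D$, the Max Morse Matching Problem on $D$-dimensional simplicial complexes has a $\nicefrac{(D+1)}{(D^2+D+1)}$-factor approximation algorithm.
\end{thm}
\begin{proof}
If $D\geq2$, then $2(D+1)<D^2+D+1$ and Theorem~\ref{thm:half} applies. If $D=0$, there is nothing to match.

If $D=1$, take a rooted spanning tree of each component, and match every vertex other than a root with the $1$-simplex joining it to its parent. A directed path that leaves a vertex can only continue to its parent, so this is a Morse matching. It leaves one vertex of each component unmatched. No Morse matching leaves fewer, since if all vertices of a component were matched, every node of its Hasse graph would have an outgoing edge, and there would be a cycle. Each pair contains exactly one $0$-simplex, so the matching is optimal.
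\end{proof}

\section{A $\nicefrac{7}{(2D+4)}$-factor approximation algorithm for simplicial manifolds}\label{sec:manifolds}

For manifolds we run Algorithm~\ref{alg:greedy} after choosing the order of the vertices. To guide the choice, we count pairs that the algorithm is certain to select.

\begin{defn}[Neighborhood, Good Simplex]
The \emph{neighborhood} of a simplex $\sigma$ is the vertex set $S(\sigma)=\{v:\sigma\cup\{v\}\in\K\}$, which contains $\sigma$. For a given vertex order, $\sigma$ is \emph{good} if the first vertex of $S(\sigma)$ does not belong to $\sigma$.
\end{defn}

Pairing each good simplex along this first vertex gives Kahle's lexicographic gradient~\cite{Ka11}; see also~\cite{Ba21}. We count good simplices with a random order, as in the standard proof of the Caro--Wei bound, and apply the method of conditional expectations. Both techniques can be found in~\cite{AS16}. Put
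\[
p(\sigma)=1-\frac{|\sigma|}{|S(\sigma)|},\qquad W=\sum_{\sigma\in\K}p(\sigma).
\]

\begin{lem}\label{lem:order}
For any simplicial complex, one can compute in polynomial time a vertex order for which Algorithm~\ref{alg:greedy} returns at least $W$ pairs.
\end{lem}
\begin{proof}
Let $\sigma$ be good and let $v$ be the first vertex of $S(\sigma)$. Every edge at $\sigma$ or at $\sigma\cup\{v\}$ has its label in $S(\sigma)$, so~\eqref{eq:blocked} forces $\langle\sigma,\sigma\cup\{v\}\rangle\in\M$. Hence $|\M|$ is at least the number of good simplices.

In a uniformly random order, $\sigma$ is good with probability $p(\sigma)$, so the expected number of good simplices is $W$. Now condition on an initial segment of the order. If the segment meets $S(\sigma)$, it decides whether $\sigma$ is good. Otherwise the probability is still $p(\sigma)$. So the conditional expectation can be computed in polynomial time. It is the average of the conditional expectations for the extensions of the segment by one vertex. Starting from the empty segment and always taking the best extension, we reach an order with at least $W$ good simplices.
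\end{proof}

Now let $\K$ triangulate a $D$-manifold without boundary, where $D\geq3$, and let $f_d$ be its number of $d$-simplices. We use the following standard consequences of the fact that links in a manifold have the homology of spheres~\cite[\S63]{Mu84}. Every simplex lies in a $D$-simplex, every $(D-1)$-simplex lies in exactly two, and the link of every $(D-3)$-simplex has Euler characteristic $2$.

\begin{lem}\label{lem:faces}
We have $f_{D-1}\geq2f_D$ and $f_{D-2}\geq f_D$.
\end{lem}
\begin{proof}
The first inequality follows from $2f_{D-1}=(D+1)f_D$. For the second, suppose that the link of a $(D-3)$-simplex has $a$ vertices, $b$ edges and $c$ triangles. Then $2b=3c$ and $a-b+c=2$, so $a\geq c/2$. Summing over all $(D-3)$-simplices gives
\[
(D-1)f_{D-2}\geq\frac12\binom{D+1}{3}f_D,
\qquad\text{and so}\qquad
f_{D-2}\geq\frac{D(D+1)}{12}f_D\geq f_D.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:weight}
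We have $W\geq\dfrac{7N}{4(D+2)}$.
\end{lem}
\begin{proof}
A simplex $\sigma$ of dimension $d<D$ lies in some $(D-1)$-simplex. The two $D$-simplices containing the latter have $D+2$ vertices in total, all of them in $S(\sigma)$. Hence $p(\sigma)\geq(D+1-d)/(D+2)$. Writing $A=f_0+\dots+f_{D-2}$, so that $N=A+f_{D-1}+f_D$, we get
\[
4(D+2)W\;\geq\;12A+8f_{D-1}\;=\;7N+(5A+f_{D-1}-7f_D)\;\geq\;7N.
\]
The last step uses Lemma~\ref{lem:faces}.
\end{proof}

By Lemmas~\ref{lem:acyclic}, \ref{lem:order} and~\ref{lem:weight}, we can compute a Morse matching that covers at least $2W\geq7N/(2D+4)$ simplices. Since $2\cdot\OPT\leq N$, and since Theorem~\ref{thm:half} holds for every order, we obtain the following theorem.

\begin{thm}\label{thm:manifold}
On simplicial manifolds without boundary of dimension $D\geq3$, Algorithm~\ref{alg:greedy} with the order of Lemma~\ref{lem:order} matches at least a fraction $\nicefrac{7}{(2D+4)}>\nicefrac{2}{D}$ of all simplices. Its approximation factor is at least $\max\{\nicefrac{1}{2},\nicefrac{7}{(2D+4)}\}$.
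\end{thm}

\section{Discussion on complexity}

The Hasse graph has at most $(D+1)N$ edges and is easily built in polynomial time. Given this graph with its labels, Algorithm~\ref{alg:greedy} bucket sorts the edges and then spends constant time on each, for a total of $O((D+1)N)$. The spanning trees of Section~\ref{sub:rmn} also take linear time. The order of Lemma~\ref{lem:order} requires at most $n^2$ conditional expectations, each a sum of $N$ fractions with denominators at most $n$. All of these procedures are deterministic, and they are polynomial even when $D$ is part of the input.

\section{Conclusions and further work}

When the edges of the Hasse graph are scanned by label, greedy matching is automatically acyclic, and so its classical guarantee carries over to Morse matchings.

For an arbitrary vertex order, the factor $\nicefrac{1}{2}$ of Algorithm~\ref{alg:greedy} cannot be improved. Attach a leaf to each vertex of a path on $k$ vertices, and number the leaves first. The algorithm matches each path vertex with its pendant edge and finds no other pair. This gives $k$ pairs, while $\OPT=2k-1$. We do not know whether a well-chosen order achieves a constant larger than $\nicefrac{1}{2}$ on all simplicial complexes.

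\end{document}
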